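\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sim}{\mathcal L}
\newcommand{\NP}{Nguy$\tilde{\hat{\mathrm e}}$n-Phan}
\DeclareMathOperator{\lk}{lk}

\title[$2$-complexes not embedding in $4$-manifolds]
{Sharp obstructions to embedding $2$-complexes in $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avramidi and \NP{} found connected sums $P_k\#\Delta_6^2\#\Delta_6^2$ that have zero van Kampen obstruction and no PL embedding in $\R^4$, and asked whether they embed topologically. We show that they do not. More generally, we replace the pseudo-projective plane $P_k$ by an arbitrary finite $2$-complex $L$ and find the least mod $p$ second Betti number of a closed oriented $4$-manifold in which the sum embeds topologically. It is $2b_2(L;\F_p)$. Hence no compact $4$-manifold contains all $2$-complexes with zero van Kampen obstruction. We also show that the octahedralization of a flag $2$-complex $L$ embeds in a homology $4$-sphere if and only if $H^2(L;\Z)=0$.
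\end{abstract}
\maketitle

\section{Introduction}
The classical test for embedding a finite $n$-complex in $\R^{2n}$ is van Kampen's (\cite{vK}). One maps the complex in generically, records the intersection numbers of disjoint $n$-simplices, and asks whether finger moves can cancel them all. The test is decisive for $n\neq2$. Freedman, Krushkal and Teichner (\cite{FKT}) showed that it is not decisive for $n=2$, by applying a theorem of Stallings (\cite{Stallings}) to the complement of two spheres in the complex. Their examples are detected by the higher obstructions of \cite{Krushkal} and, in the simplest case, \cite{AK}.

Avramidi and \NP{} (\cite{AN}) found examples of another kind. Let $P_k$ be a circle with a disk attached by a degree $k$ covering map, and let $\Delta_6^2$ be the $2$-skeleton of the $6$-simplex. They proved that for odd $k>1$ the complex
\[X_k=P_k\,\#\,\Delta_6^2\,\#\,\Delta_6^2\]
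has zero van Kampen obstruction and no PL embedding in $\R^4$. They asked whether it has a topological embedding, and noted that their method says nothing about $X_3\#\Sigma_3$, where $\Sigma_g$ is the closed orientable surface of genus $g$.

In this paper we allow the embedding to be wild, replace $P_k$ by any finite $2$-complex, and replace $\R^4$ by any closed oriented $4$-manifold. We then determine exactly how large the mod $p$ second Betti number of the manifold has to be.

\subsection*{Main result}
Number the vertices of $\Delta_6^2$ from $0$ to $6$, and let
\begin{itemize}
\item $Y$ be $\Delta_6^2$ minus the interior of the triangle $[4,5,6]$,
\item $\gamma\subset Y$ be the circle $\partial[4,5,6]$,
\item $S\subset Y$ be the sphere $\partial[0,1,2,3]$.
\end{itemize}
To form a \emph{connected sum} of a finite $2$-complex $L$ with copies of $\Delta_6^2$, choose disjoint PL disks in the interiors of triangles of $L$, delete their interiors, and glue a copy of $Y$ along $\gamma$ to each boundary circle. As in \cite{AN}, a \emph{regular region} of $L$ is a component of the set of points near which $L$ is a surface without boundary. For instance, $P_k$ has one regular region.

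\begin{theorem}\label{main}
Let $L$ be a finite $2$-complex, and let $X$ be a connected sum of $L$ with copies of $\Delta_6^2$, at least two in each regular region.
\begin{enumerate}
\item[(a)] If $X$ embeds topologically in a closed oriented $4$-manifold $M$, then
\[b_2(M;\F_p)\ \geq\ 2\,b_2(L;\F_p)\qquad\text{for every prime }p.\]
\item[(b)] $X$ embeds PL in a closed oriented PL $4$-manifold for which equality holds for every $p$. If $H^2(L;\Z)=0$, this manifold can be taken to be a homology sphere.
\item[(c)] If $b_2(L;\F_2)=0$, then $X$ has zero van Kampen obstruction.
\end{enumerate}
\end{theorem}

Lower bounds on mod $2$ Betti numbers can be obtained from versions of van Kampen's obstruction for manifolds (see \cite{PT}). The point of Theorem \ref{main} is that the odd primes, which by (c) escape the van Kampen obstruction, constrain embeddings just as much.

\begin{corollary}\label{Xk}
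Let $k>1$ be odd and let $g\geq0$. Then $X_k\#\Sigma_g$ has zero van Kampen obstruction, but has no topological embedding in $\R^4$, or even in $\mathbb{CP}^2$. A disjoint union of copies of $X_k$ also has zero van Kampen obstruction, and for every compact $4$-manifold $M$ there is such a union with no topological embedding in $M$.
\end{corollary}

Part (a) comes from a statement about the summands alone. The disk $0*\gamma\subset Y$ meets $S$ only at the vertex $0$. When $Y$ is embedded in an oriented $4$-manifold, let $\lambda$ be their intersection number at that point. Call the embedded copy of $Y$ \emph{standard} if $\lambda=\pm1$ and $[S]\cdot[S]=0$.

\begin{theorem}\label{standard}
Suppose finitely many disjoint copies of $Y$ are topologically embedded in a closed oriented $4$-manifold $M$. Let $r$ be the dimension of the subspace of $H_2(M;\Q)$ spanned by the spheres $S$ of the standard copies. Then at most $b_2(M;\Q)-2r$ of the copies are not standard.
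\end{theorem}

In $\R^4$ the number $\lambda$ is, up to sign, the linking number of $\gamma$ and $S$. Van Kampen's argument shows that it is odd (see \cite{FKT}), and Karasev and Skopenkov (\cite{KS}) realized every odd value by a map that keeps disjoint simplices disjoint. By Theorem \ref{standard}, an embedding only realizes $\pm1$. So in a homology sphere one summand already gives an obstruction. We write $\sigma^*$ for the cochain dual to an oriented simplex $\sigma$.

\begin{corollary}\label{one}
If the sum $L\#\Delta_6^2$, formed in a triangle $\sigma$ of $L$, embeds topologically in a homology $4$-sphere, then $\sigma^*=0$ in $H^2(L;\Z)$. In particular, $P_k\#\Sigma_g\#\Delta_6^2$ has no topological embedding in $\R^4$ for $k>1$.
\end{corollary}

The proof in \cite{AN} rests on the fact that $a^rb^s$ is not a proper power in a free group. Ours rests on associativity. The complex $Y$ contains three cones on the complete graph $K_4$. In the complement of two of them, each vertex of $K_4$ gives a rule for multiplying meridians, and the third cone forces these rules to satisfy the associative law. If a prime $p$ divides $\lambda$, the law cannot hold identically, because the additive and multiplicative formal groups over $\F_p$ are not isomorphic. So it is a nontrivial relation, and the number of such relations is bounded by $H_2(M)$. This is carried out in Sections \ref{local}--\ref{bound}. Parts (b) and (c) of Theorem \ref{main} are proved in Section \ref{constructions}.

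\subsection*{On Section \ref{octa}}
Avramidi, Okun and Schreve (\cite{AOS}) asked whether the octahedralization of some flag triangulation of $P_p$ embeds in $S^4$. For fine enough triangulations and PL embeddings, \cite{AN} shows that the answer is no, and asks the same question about $P_k\#\Sigma_g$. We answer both questions for all flag triangulations.

\begin{theorem}\label{OL}
Let $L$ be a finite flag $2$-complex. If $H^2(L;\Z)\neq0$, then its octahedralization $OL$ has no topological embedding in any homology $4$-sphere. If $H^2(L;\Z)=0$, then $OL$ embeds PL in a homology $4$-sphere.
\end{theorem}

The homology spheres in Theorems \ref{main} and \ref{OL} can be taken homeomorphic to $S^4$ when $L$ lies in a finite contractible $2$-complex. We do not settle the following.

\begin{question}
If $H^2(L;\Z)=0$, do $X$ and $OL$ always embed topologically in $\R^4$?
\end{question}

All complexes are finite and simplicial, and all $4$-manifolds are connected. Embeddings are continuous injections, with no tameness assumed. The lower central series of a group is $G_1=G$, $G_{n+1}=[G,G_n]$.

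\section{On the complement of a wild $2$-complex}\label{local}
A wild embedding does not put the link of a vertex into a $3$-sphere. This section provides a substitute. That nilpotent quotients are insensitive to wildness is an old idea, used for example in \cite{Casson} and \cite{FKT}.

Let $K$ be a $2$-complex embedded in an oriented $4$-manifold $M$ without boundary. For open $V\subset M$, duality (\cite[VIII.7]{Dold}) gives isomorphisms
\begin{equation}\label{duality}
H_i(V,V-K)\cong H_c^{4-i}(V\cap K),
\end{equation}
natural in $V$ and $K$. In particular, $V-K$ is nonempty and path connected whenever $V$ is. Using a shrinking sequence of balls, we can therefore join any point of $V-K$ to any point of $V\cap K$ by a path in $V$ that meets $K$ only at its end. We call such a path a \emph{whisker}.

\subsection{Small balls}
A \emph{ball at} $y\in K$ is an open neighborhood $V\cong\R^4$ of $y$ that meets only those open simplices whose closures contain $y$. Their union is the open star of $y$. Let $E_y=H^2(K,K-y)$. This is a free abelian group, generated by the classes $\tau^*$ of the triangles containing $y$, and it equals $H_c^2$ of the open star. The image of a loop under
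\[H_1(V-K)\cong H_c^2(V\cap K)\longrightarrow E_y\]
is its \emph{local class}. Local classes are compatible with passing to a subcomplex, and with passing to a smaller ball at $y$ or at another point. Every local class occurs, because $V$ contains a radially shrunken copy of the open star.

\begin{lemma}\label{nested}
Let $W_0\supset W_1\supset\dots\supset W_n$ be path connected spaces, and let $m_1,\dots,m_r$ be loops in $W_n$ based at $q$. Suppose that, for $1\le i\le n$, each loop in $W_i$ is homologous in $W_{i-1}$ to a combination of $m_1,\dots,m_r$. Put $G=\pi_1(W_0,q)$. Then $m_1,\dots,m_r$ generate the image of $\pi_1(W_n,q)$ in $G/G_{n+1}$.
\end{lemma}
\begin{proof}
Let $J\le G$ be generated by $m_1,\dots,m_r$, and let $H^i\le G$ be the image of $\pi_1(W_i,q)$. The hypothesis gives $H^i\subset J[H^{i-1},H^{i-1}]$. Since $[JG_i,JG_i]\subset JG_{i+1}$, induction gives $H^i\subset JG_{i+1}$.
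\end{proof}

Fix $n\geq2$ and a connected open set $\Omega\ni y$. Choose balls $\Omega\supset V_0\supset\dots\supset V_n$ at $y$ and shrunken open stars $O_i$ with $V_i\cap K\subset O_i\subset V_{i-1}$. A ball at $y$ is \emph{small} (relative to $\Omega$ and $n$) if it lies in $V_n$ for some such choice. By \eqref{duality},
\begin{equation}\label{factor}
H_j(V_i-K)\to H_j(V_{i-1}-K)\quad\text{factors through }H_c^{3-j}(O_i)\qquad(j=1,2).
\end{equation}
For $j=2$ this group is zero if the link of $y$ is connected. For $j=1$ it is $E_y$, so the class in $H_1(V_{i-1}-K)$ of a loop in $V_i-K$ is determined by its local class. Applying Lemma \ref{nested} to the sets $V_i-K$, we get the following.

\begin{lemma}\label{small}
Let $U$ be a small ball at $y$, and let $g,m_1,\dots,m_r$ be loops in $U-K$ based at $q$. Suppose the local classes of the $m_i$ form a basis of $E_y$. Then $g$ equals a word in $m_1,\dots,m_r$ modulo $\pi_1(\Omega-K,q)_{n+1}$, and the exponent sums of the word are the coordinates of the local class of $g$. \qed
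\end{lemma}

A \emph{meridian} of an oriented triangle $\tau\ni y$ is a loop of local class $\tau^*$ in a small ball at $y$. If $K$ is a surface near $y$, then $E_y=\Z$. So two meridians of $\tau$ in the same small ball at such a point, with the same base point, agree modulo $\pi_1(\Omega-K)_{n+1}$.

\subsection{Linking numbers at a vertex}\label{simon}
Let $V$ be a ball at a vertex $o$. The group $E_o$ is dual to the group of $1$-cycles in the link of $o$. The value of the local class of a loop $g$ on a cycle $\xi$ will be written $\lk(g,\xi)$. It is the intersection number of the cone $o*\xi$ with a $2$-chain in $V$ bounded by $g$, and it is defined as soon as $g$ misses that cone.

Shrink the link radially until the cone on it lies in $V$, and join a base point to its vertices by whiskers in $V$. The whiskers close up each $1$-chain $e$ of the link to a cycle $\bar e$. If $e$ is disjoint from the cycle $\xi$, set
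\[\ell(e,\xi)=\lk(\bar e,\xi).\]
This is additive in each variable where defined. When $e$ is a cycle, it is the intersection number of $o*e$ and $o*\xi$ at $o$.

Suppose the link contains a subdivided $K_{3,3}$, with parts $\{1,2,3\}$ and $\{4,5,6\}$. We write $i,i',i''$ for the elements of the first part in cyclic order, and $a,a',a''$ for those of the second. The edges disjoint from $[i,a]$ form the cycle
\[Q_{ia}=(i'-i'')*(a'-a'').\]
Define the \emph{Simon invariant}
\[\Sim=\sum_{i,a}\ell([i,a],Q_{ia}).\]
This is a version, for wild cones, of the Simon invariant of a spatial $K_{3,3}$ (see \cite{Taniyama}, \cite{Nikkuni}). If we change the whiskers, or slide the shrunken link along the rays from $o$, then $\overline{[i,a]}$ changes in homology by a loop depending only on $i$ minus a loop depending only on $a$. Since $\sum_iQ_{ia}=\sum_aQ_{ia}=0$, the number $\Sim$ does not change.

\begin{lemma}\label{lambda}
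Let $Y$ be embedded in $M$, and suppose the intersection form of $M$ vanishes on $H_2(Y)$. Then the Simon invariant of $\{1,2,3\}*\{4,5,6\}$ at the vertex $0$ is $-\lambda$.
\end{lemma}
\begin{proof}
Put $T_{ia}=\partial[i',i'',a]$, so that $Q_{ia}=T_{ia''}-T_{ia'}$. Collecting terms,
\[\Sim=\sum_{i,a}\ell([i,a']-[i,a''],T_{ia})
=\sum_{i,a}\ell(\partial[i,a',a''],T_{ia})-\sum_{i,a}\ell([a',a''],T_{ia}).\]
The spheres $\partial[0,i,a',a'']$ and $\partial[0,i',i'',a]$ lie in $Y$ and meet only at $0$. So each term of the first sum on the right is an intersection number of two classes in $H_2(Y)$, and is zero. Since $\sum_iT_{ia}=\partial[1,2,3]$ and $\sum_a[a',a'']=\gamma$, the second sum is $\ell(\gamma,\partial[1,2,3])$. This is $\lambda$, once $S$ is oriented to contain $0*\partial[1,2,3]$.
\end{proof}

\section{Three cones on $K_4$ (and the associative law)}\label{cones}
Let $K_4$ be the complete graph on $0,1,2,3$, and put
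\[A=K_4*\{4,5\}\ \subset\ B=K_4*\{4,5,6\}\ \subset\ Y.\]
The link of $0$ in $B$ is $\{1,2,3\}*\{4,5,6\}$, so an embedding of $B$ has a Simon invariant $\Sim$.

For an element $R$ of a free group $F$ with a given basis, let $\nabla R$ be the vector of its Fox derivatives (\cite{Fox}), taken in the commutative ring $\Z[H_1F]$. Let $I$ be the augmentation ideal. The goal of this section is the following.

\begin{proposition}\label{relation}
Let $B$ be embedded in $M$, let $\Omega$ be a connected open neighborhood of $B$, and put $G=\pi_1(\Omega-A)$. Let $p$ be a prime dividing $\Sim$, and let $n\geq p$. Then there are $x,y,z\in G$ and a word $R$ in three letters such that
\begin{itemize}
\item the homology classes of $x,y,z$ are the images of a basis under the map $H^2(A)\cong H_2(\Omega,\Omega-A)\to H_1(\Omega-A)$,
\item $R(x,y,z)\in G_{n+1}$, and
\item $\nabla R\not\equiv0$ modulo $I^p$.
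\end{itemize}
\end{proposition}

\subsection{The relation}\label{fourwords}
The set $C=B-A$ is an open cone with apex $6$, so it is contractible. We use it as a base point for $G$.

For an oriented edge $ij$ of $K_4$ we define $m_{ij}\in G/G_{n+1}$. Take an interior point of the edge, a ball $U$ at that point which is small for $A$, and a shrunken open star $O\subset U$ of the point in $B$. Let $m_{ij}$ be represented by a meridian of $[i,j,4]$ in $U-A$, based in the contractible set $O\cap C$. The complex $A$ is a surface near the chosen point. So by Lemma \ref{small} the result does not depend on the meridian or on its base point. Passing to smaller balls shows that it does not depend on $U$ or $O$, and that it is locally constant along the open edge. Hence $m_{ij}$ is well defined, and $m_{ji}=m_{ij}^{-1}$.

Now take a small ball $U$ at a vertex $i$ of $K_4$, and a shrunken open star $O\subset U$. The three elements $m_{ij}$ are represented by loops in $U-A$ based at one point of $O\cap C$. The link of $i$ in $A$ is a theta graph. So the three local classes add up to zero, and any two of them form a basis. Call a word in two letters a \emph{product word} if both of its exponent sums are $1$. Lemma \ref{small} at the vertices $1,2,3,0$ gives product words with
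\begin{align*}
m_{13}&=w_1(m_{01},m_{21}),& m_{02}&=w_2(m_{21},m_{23}),\\
m_{30}&=w_3(m_{13},m_{23}),& m_{30}&=w_0(m_{01},m_{02}).
\end{align*}
Let $x,y,z\in G$ represent $m_{01},m_{21},m_{23}$. The other three edges form a spanning tree of $K_4$, so these three give a basis of $H^2(A)\cong H^1(K_4)$. The first two claims of Proposition \ref{relation} now hold for
\begin{equation}\label{R}
R=w_3(w_1(x,y),z)\cdot w_0(x,w_2(y,z))^{-1}.
\end{equation}
The third follows from Lemmas \ref{words} and \ref{kappa} below.

\subsection{Associative words}
A product word $w(x,y)$ is congruent to $xy[x,y]^e$ modulo the third term of the lower central series, for a unique $e\in\Z$. Here $[x,y]=xyx^{-1}y^{-1}$. Put
\[\kappa(w)=2e+1,\]
so that $\kappa(xy)=1$ and $\kappa(yx)=-1$. Over $\Q$, every nonzero value $\kappa$ is taken by an associative law, namely $(x^\kappa y^\kappa)^{1/\kappa}$. For group laws of this kind see Lazard \cite{Lazard}. We need the following integrality statement, which we prove directly.

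\begin{lemma}\label{words}
Let $w_0,\dots,w_3$ be product words and let $p$ be a prime. If the word \eqref{R} satisfies $\nabla R\equiv0$ modulo $I^p$, then $p$ does not divide $\kappa(w_0)$.
\end{lemma}
\begin{proof}
The words $w_3(w_1(x,y),z)$ and $w_0(x,w_2(y,z))$ have the same derivatives modulo $I^p$. Setting $x$, $y$ or $z$ equal to $1$ shows that $\nabla w_3\equiv\nabla w_2$, $\nabla w_3\equiv\nabla w_0$ and $\nabla w_1\equiv\nabla w_0$. Write $\nabla w_0=(\phi,\psi)$, and work from now on in $\F_p[[x-1,y-1,z-1]]$. By the chain rule, the derivatives in $x$ and in $y$ give, modulo $I^p$,
\[\phi(xy,z)\phi(x,y)\equiv\phi(x,yz),\qquad \phi(xy,z)\psi(x,y)\equiv\psi(x,yz)\phi(y,z).\]
The series $\alpha(t)=\phi(1,t)$ and $\chi(t)=\psi(t,1)/\alpha(t)$ have constant term $1$. Put $x=1$ in the first congruence and $y=1$ in the second. After renaming variables we get
\[\phi(x,y)\equiv\frac{\alpha(xy)}{\alpha(x)},\qquad \psi(x,y)\equiv\frac{\alpha(xy)}{\alpha(y)}\,\chi(x)\pmod{I^p}.\]
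Substitute these in Fox's identity $xy-1=\phi\cdot(x-1)+\psi\cdot(y-1)$, and put $h(t)=(t-1)/\alpha(t)$. The result is
\begin{equation}\label{log}
h(xy)\equiv h(x)+\chi(x)h(y)\pmod{I^{p+1}}.
\end{equation}

Modulo $I^2$ we have $\phi\equiv1-e(y-1)$ and $\psi\equiv1+(e+1)(x-1)$. Hence $\chi(t)=1+\kappa(t-1)+\cdots$, where $\kappa=\kappa(w_0)$. The left side of \eqref{log} is symmetric in $x$ and $y$, so
\[(\chi(x)-1)h(y)\equiv(\chi(y)-1)h(x)\pmod{I^{p+1}}.\]
Comparing coefficients of $y-1$ gives $\chi(x)-1\equiv\kappa h(x)$ modulo $I^p$.

Suppose $p$ divides $\kappa$. Then \eqref{log} becomes $h(xy)\equiv h(x)+h(y)$, so $h(x^p)\equiv ph(x)=0$ modulo $I^{p+1}$. But $h(x^p)=(x-1)^p/\alpha(x^p)$ is not in $I^{p+1}$.
\end{proof}

\subsection{The Simon invariant is read off from the word}
\begin{lemma}\label{kappa}
The word $w_0$ of Section \ref{fourwords} can be chosen so that $\kappa(w_0)=-\Sim$.
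\end{lemma}
\begin{proof}
By \eqref{factor} there are balls $V\subset V^+\subset\Omega$ at $0$ such that $H_2(V-K)\to H_2(V^+-K)$ is zero for $K=A$ and $K=B$. In this proof, balls are chosen small relative to $V$, both for $B$ and (at points of $A$) for $A$. Take a small ball at $0$, a shrunken open star $O$ inside it, and a shrunken link inside $O$, with whiskers in $V$. Running Section \ref{fourwords} at the vertex $0$, with $O\cap C$ in place of $C$, we can choose $w_0$ so that
\begin{equation}\label{localrel}
w_0(m_{01},m_{02})\,m_{03}=1\quad\text{already modulo }\pi_1(V-A)_{n+1}.
\end{equation}

\smallskip\noindent\emph{Step 1: a quadratic function.}
Let $E=H^2(B,B-0)\otimes\Q$. We use the same letter for a loop and its local class. The function $(g,h)\mapsto g\wedge h\in\Lambda^2E$ is a $2$-cocycle on $\pi_1(V-B)$, pulled back from $\pi_1(V^+-B)$. By the choice of $V$ it is a coboundary. So there is a function $\theta\colon\pi_1(V-B)\to\Lambda^2E$ with
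\[\theta(gh)=\theta(g)+\theta(h)+g\wedge h.\]
It factors through the quotient by the third term of the lower central series. Directly from the formula, $\theta(g^{-1})=-\theta(g)$ and
\begin{equation}\label{theta}
\begin{aligned}
\theta(ghg^{-1})&=\theta(h)+2\,g\wedge h,\\
\theta(w(g,h))&=\theta(g)+\theta(h)+\kappa(w)\,g\wedge h
\end{aligned}
\end{equation}
for every product word $w$.

\smallskip\noindent\emph{Step 2: pushing off the link.}
At the vertex $\nu\in\{1,\dots,6\}$ of the shrunken link choose a small ball $U_\nu$. Choose a point $q_\nu\notin B$ on its whisker after which the whisker stays in $U_\nu$. Cut the edge $[i,a]$ of the shrunken link into arcs, the first in $U_i$, the last in $U_a$, and each of the others in a small ball at an interior point of the edge. At each cut point choose a small ball inside the two adjacent balls, and in it a meridian of $[0,i,a]$. Join $q_i$, the base points of these meridians, and $q_a$ by successive paths that miss $B$ and stay in the successive balls. Closing up along the whiskers gives a loop $g_{ia}$.

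The first and last meridians give loops $h_{ia}$ in $U_i-B$ and $h'_{ia}$ in $U_a-B$, based at $q_i$ and $q_a$. The whiskers make them elements of $\pi_1(V-B)$, both with local class $\mu_{ia}=[0,i,a]^*$. Consecutive meridians agree by Lemma \ref{small}, so
\[h_{ia}=g_{ia}h'_{ia}g_{ia}^{-1}\quad\text{modulo }\pi_1(V-B)_{n+1}.\]
We record three properties of these loops.
\begin{enumerate}
\item[(i)] The balls used for $[i,a]$ miss the cone on $Q_{ia}$, and $g_{ia}$ is homotopic to $\overline{[i,a]}$ by a homotopy inside these balls. Hence $\Sim=t_4+t_5+t_6$, where $t_a=\sum_i\lk(g_{ia},Q_{ia})$.
\item[(ii)] Let $E_i\subset E$ be spanned by the three $\mu_{ia}$ with $i$ fixed, and $E_a$ by the three with $a$ fixed. The edge $[0,\nu]$ lies in three triangles of $B$. So by Lemma \ref{small} in $U_\nu$, the inverse of one of the three loops there is a product word in the other two. By \eqref{theta}, $\sum_a\theta(h_{ia})\in\Lambda^2E_i$ and $\sum_i\theta(h'_{ia})\in\Lambda^2E_a$.
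\item[(iii)] All balls used for $[i,6]$, except $U_i$, miss $A$. So in $V-A$ we can push $g_{i6}$ onto the edge $[i,6]$, apart from a piece inside $U_i$. This edge, less its endpoint $i$, lies in $O\cap C$. Hence $f_i=g_{i6}^{-1}h_{i4}g_{i6}$ represents $m_{0i}$ in $V-A$, once the base point is moved into $C$ along the whisker of $6$.
\end{enumerate}

\smallskip\noindent\emph{Step 3: linear algebra.}
For $g\in E$ put $g^a=(g(Q_{1a}),g(Q_{2a}))\in\Q^2$, so that $g^4+g^5+g^6=0$. Let $u_1=(0,-1)$, $u_2=(1,0)$ and $u_3=(-1,1)$. Then
\[\mu_{ia}^{a}=0,\qquad \mu_{ia}^{a'}=-u_i,\qquad \mu_{ia}^{a''}=u_i,\qquad \det(u_i,g^a)=g(Q_{ia}).\]
For $a,b\in\{4,5,6\}$ define a linear function on $\Lambda^2E$ by
\[\omega_{ab}(g\wedge h)=\det(g^a,h^b)+\det(g^b,h^a).\]
It vanishes on $\Lambda^2E_\nu$ for $\nu=1,2,3,a,b$. Put $s_a=\sum_i\theta(h_{ia})$. By \eqref{theta} and (ii), $s_a$ is congruent to $2\sum_ig_{ia}\wedge\mu_{ia}$ modulo $\Lambda^2E_a$. Therefore
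\[\omega_{46}(s_4)=-2t_4,\qquad\omega_{56}(s_5)=2t_5,\qquad\omega_{56}(s_6)=-2t_6.\]
Also $\omega_{56}(s_4+s_5+s_6)=0$ by (ii). Since $\omega_{66}=-\omega_{46}-\omega_{56}$, we find $\omega_{66}(s_4)=2t_4+2t_5-2t_6$. Hence
\begin{equation}\label{twoL}
\sum_i\omega_{66}\theta(f_i)=\omega_{66}\Big(s_4-2\sum_ig_{i6}\wedge\mu_{i4}\Big)=\omega_{66}(s_4)+4t_6=2\Sim.
\end{equation}

The function $\omega_{66}$ involves only the cycles $Q_{i6}$, which lie in the link of $0$ in $A$. As in Step 1, there is $\theta'\colon\pi_1(V-A)\to\Q$ with $\theta'(gh)=\theta'(g)+\theta'(h)+\omega_{66}(g\wedge h)$. On $\pi_1(V-B)$ the difference $\theta'-\omega_{66}\theta$ is a homomorphism. It vanishes on $f_1f_2f_3$, which is homologous to $h'_{14}h'_{24}h'_{34}$ and so, by (ii), to zero. Now (iii), \eqref{localrel} and the analogue of \eqref{theta} for $\theta'$ give
\[\sum_i\omega_{66}\theta(f_i)=\sum_i\theta'(f_i)=-\kappa(w_0)\,\omega_{66}(\mu_{14}\wedge\mu_{24})=-2\kappa(w_0).\]
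Comparing with \eqref{twoL} proves the lemma, and with it Proposition \ref{relation}.
\end{proof}

\section{The lower bound}\label{bound}
\subsection{Counting relations}
The next lemma is a linear form of the theorems of Stallings and Dwyer (\cite{Stallings}, \cite{Dwyer}). We will use it in the way one uses Romanovskii's Freiheitssatz (\cite{Romanovskii}): few defining relations cannot produce relations among many disjoint sets of generators.

\begin{lemma}\label{count}
Let $W$ be a connected manifold with finitely generated $H_1$. Put $G=\pi_1W$ and $N=G/G_{n+1}$, and let $\rho$ be the rank of $H_2(W;\Q)\to H_2(N;\Q)$. Let $F$ be free of rank $d$, and let $F\to G$ induce an isomorphism on $H_1(\,\cdot\,;\Q)$. Put $\Lambda=\Q[H_1F]/I^n$. Then the vectors $\nabla R$, for $R$ in the kernel of $F\to N$, lie in a submodule of $\Lambda^d$ generated by $\rho$ elements.
\end{lemma}
\begin{proof}
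We also have $\Lambda=\Q[H_1N]/I^n$, so $\Lambda$ is a local coefficient system on both $W$ and $K(N,1)$. Let $Z$ be either space. Let $\Gamma$ be a wedge of $d$ circles, included in $Z$ by a mapping cylinder. The groups $H_i(Z,\Gamma;\Q)$ vanish for $i\le1$. The same holds with coefficients in $\Lambda$, since $\Lambda$ has a finite filtration whose quotients are trivial modules. So
\[H_2(Z,\Gamma;\Lambda)\otimes_\Lambda\Q\cong H_2(Z,\Gamma;\Q)\cong H_2(Z;\Q).\]

Let $J$ be the kernel of $\Lambda^d=H_1(\Gamma,*;\Lambda)\to H_1(Z,*;\Lambda)$. The target is $\Lambda\otimes_{\pi_1Z}I_{\pi_1Z}$, where $I_{\pi_1Z}$ is the augmentation ideal of $\Z[\pi_1Z]$. Since $g-1\in I_G^{n+1}$ for $g\in G_{n+1}$, the target and $J$ are the same for both choices of $Z$. In particular $J$ contains the vectors $\nabla R$. By the exact sequences of the triples $(Z,\Gamma,*)$, the composite
\[H_2(W,\Gamma;\Lambda)\to H_2(K(N,1),\Gamma;\Lambda)\to J\]
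is onto. Tensoring with $\Q$ gives $\dim J/IJ\le\rho$. As $I$ is nilpotent in $\Lambda$, the module $J$ is generated by $\rho$ elements.
\end{proof}

The ring $\Z[H_1F]/I^n$ is torsion free, so nothing is lost by passing to $\Q$.

\begin{corollary}\label{unit}
Every embedding of $B$ in a homology $4$-sphere $M$ has $\Sim=\pm1$.
\end{corollary}
\begin{proof}
For $W=M-A$ we have $H_1(W)\cong H^2(A)$ and $H_2(W)\cong H^1(A)=0$. If a prime $p$ divided $\Sim$, then Proposition \ref{relation} and Lemma \ref{count}, with $n=p$, would contradict each other.
\end{proof}

\subsection{Proof of Theorem \ref{standard}}
Homology in this proof is rational, except where loops are compared. The copies of $Y$ that are not standard are of two kinds. Let $k_1$ be the number on whose second homology the intersection form is nonzero. Let $k_2$ be the number on whose second homology it is zero. The latter have $\lambda\neq\pm1$, so by Lemma \ref{lambda} they have $\Sim\ne\pm1$.

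Choose $r$ standard copies whose spheres $S$ are linearly independent in $H_2(M)$. Add to these spheres as many boundaries of tetrahedra as possible, taken from distinct copies of the second kind, keeping the family linearly independent. Say $s$ spheres are added. Let $\Sigma$ be the union of the $r+s$ spheres, and let $P\subset H_2(M)$ be their span. The spheres are disjoint and have square zero, so $P\subset P^\perp$.

Let $Y_1,\dots,Y_m$, where $m=k_2-s$, be the unused copies of the second kind. Boundaries of tetrahedra span $H_2(Y)$, so each $H_2(Y_j)$ maps into $P$. Let $A_j\subset Y_j$ be the copy of $A$, and put
\[\mathcal A=A_1\cup\dots\cup A_m,\qquad W=M-(\mathcal A\cup\Sigma),\qquad G=\pi_1W.\]
Since $H^1(\mathcal A\cup\Sigma)=0$, duality gives an exact sequence
\[0\to H_2(W)\to H_2(M)\to H^2(\mathcal A)\oplus H^2(\Sigma)\to H_1(W).\]
A class with zero image in $H^2(\Sigma)$ lies in $P^\perp$, so it has zero image in $H^2(\mathcal A)$ too. It follows that $H_2(W)=P^\perp$ and that $H^2(\mathcal A)\to H_1(W)$ is injective.

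Choose a prime $p_j$ dividing the Simon invariant of $Y_j$. Put $n=2+\sum p_j$ and $N=G/G_{n+1}$, and let $\rho$ be the rank of $H_2(W)\to H_2(N)$. We estimate $\rho$ from both sides.

\subsubsection*{An upper bound for $\rho$}
We claim that $P$ maps to zero in $H_2(N)$. Let $S'$ be one of the spheres of $\Sigma$. Being an ANR, it has connected open neighborhoods $U_0\supset\dots\supset U_n$, missing the rest of $\mathcal A\cup\Sigma$, such that $U_i$ deforms into $S'$ within $U_{i-1}$. Then every loop in $U_i$ is null-homotopic in $U_{i-1}$. By the exact sequence
\[H^2(S';\Z)\to H_1(U_{i-1}-S';\Z)\to H_1(U_{i-1};\Z),\]
Lemma \ref{nested} applies to the sets $U_i-S'$, with one loop coming from a generator of $H^2(S';\Z)$. So $\pi_1(U_n-S')$ has cyclic image in $N$. As $[S']\cdot[S']=0$, the class $[S']\in H_2(U_n)$ comes from $H_2(U_n-S')$. Cyclic groups have $H_2=0$, and the claim follows.

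The copies of the first kind are simply connected and lie in $W$, so their classes also map to zero in $H_2(N)$. Together with $P$ they span a subspace of dimension at least $k_1+r+s$, because the intersection form on it has rank at least $k_1$ and has $P$ in its radical. Since $\dim P^\perp=b_2(M)-r-s$, we get
\[\rho\le b_2(M)-2(r+s)-k_1.\]

\subsubsection*{A lower bound for $\rho$}
Apply Proposition \ref{relation} to the copy of $B$ in $Y_j$, with $\Omega=W\cup A_j$. We get elements $x_j,y_j,z_j\in G$ and a word $R_j$ in them that is trivial in $N$. These $3m$ elements are independent in $H_1(W)$, so we can include them among the generators of $F$ in Lemma \ref{count}.

Each $\nabla R_j$ has an entry that is nonzero modulo $I^{p_j}$. The words $R_j$ involve disjoint sets of generators, so in the matrix with rows $\nabla R_j$ these entries form a diagonal $m\times m$ submatrix. Its determinant is nonzero in $\Lambda\cong\Q[t_1,\dots,t_d]/(t_1,\dots,t_d)^n$, because terms of lowest degree multiply and $\sum(p_j-1)<n$. So the rows do not lie in a submodule with fewer than $m$ generators, and $\rho\geq m=k_2-s$.

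The two bounds give $k_1+k_2\le b_2(M)-2r-s$, which proves the theorem. \qed

\subsection{Proof of Theorem \ref{main}(a) and Corollary \ref{one}}
Regard $L$ as a subspace of $X$ by filling each deleted disk with the disk $0*\gamma$ of its copy of $Y$. The sphere $S$ of a summand attached in a triangle $\sigma$ meets $L$ in one point, with intersection number $\lambda$. Hence
\begin{equation}\label{dual}
H_2(M;\Z)\cong H^2(M;\Z)\to H^2(L;\Z)\quad\text{sends }[S]\text{ to }\pm\lambda\sigma^*.
\end{equation}
In a homology sphere $[S]=0$, while $\lambda=\pm1$ by Theorem \ref{standard}. This proves Corollary \ref{one}, since any $\sigma^*$ generates $H^2(P_k\#\Sigma_g;\Z)=\Z/k$.

For Theorem \ref{main}(a), let $b=b_2(L;\F_p)$. Choose $b$ triangles whose duals form a basis of $H^2(L;\F_p)$. Triangles in the same regular region have the same class up to sign, so the chosen ones lie in $b$ different regions. Suppose that $e$ of these regions carry a standard summand. Then at least $2(b-e)$ summands are not standard, and Theorem \ref{standard} gives
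\[b_2(M;\Q)\geq2(b-e)+2r.\]
Let $t$ be the $p$-rank of the torsion subgroup of $H_2(M;\Z)$. The spheres of the standard summands generate a subgroup of $H_2(M;\Z)$ of rank $r$. By \eqref{dual} it maps onto an $\F_p$-vector space of dimension at least $e$, so $e\le r+t$. By Poincar\'e duality, $H_1(M;\Z)$ and $H_2(M;\Z)$ have isomorphic torsion subgroups. Therefore
\[b_2(M;\F_p)=b_2(M;\Q)+2t\geq2(b-e)+2(r+t)\geq2b,\]
as claimed. \qed

\section{Embeddings that attain the bound}\label{constructions}
Nothing in this section depends on the number of summands. After adding edges, we may assume $L$ is connected.

\subsection{The manifold}\label{manifold}
Write $t=(t_v)$ for the barycentric coordinates on $L$, indexed by its vertices. Consider the polyhedron
\[T=\{(t,s): t\in L,\ |s_v|\le t_v\text{ for all }v\}\supset L\times0=L.\]
Choose generic $P_v,Z_v\in\R^5$. We claim that
\[(t,s)\mapsto\sum t_vP_v+\varepsilon\sum s_vZ_v\]
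embeds $T$ in $\R^5$ for small $\varepsilon>0$. Suppose $(t,s)$ and $(t',s')$ have the same image, where $t$ and $t'$ lie in simplices $\sigma$ and $\sigma'$. Take the vectors $(P_v,1)$ for $v\in\sigma\cup\sigma'$ and $(Z_v,0)$ for $v\in\sigma\cap\sigma'$. There are at most six of them, so they are linearly independent in $\R^6$. For $v$ in only one of the simplices, the term in $Z_v$ amounts to moving $P_v$ by at most $\varepsilon|Z_v|$, which preserves independence. Comparing coefficients gives $(t,s)=(t',s')$.

Triangulate $S^5$ so that $T$ is a subcomplex, $L$ is a full subcomplex, and $h=\sum|s_v|$ is linear on the simplices of $T$. Extend $h$ linearly by giving it the value $1$ at the remaining vertices. For small $\delta>0$ the set $h^{-1}[0,\delta]$ is a regular neighborhood of $L$. Let $M_L=h^{-1}(\delta)$ be its boundary. By the Mayer--Vietoris sequence and Alexander duality,
\[b_2(M_L;\F_p)=b_2(L;\F_p)+b_2(S^5-L;\F_p)=2\,b_2(L;\F_p).\]

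In the same way, $M_L$ is a homology sphere if $L$ is acyclic. If $L$ is contractible, then $M_L$ is also simply connected, since $L$ has codimension three. It is then homeomorphic to $S^4$ by \cite{Freedman}.

If $H^2(L;\Z)=0$, then $H_2(L;\Z)=0$ and $H_1(L;\Z)$ is free. Attaching disks along a basis of $H_1(L;\Z)$ makes $L$ a subcomplex of an acyclic $2$-complex. To obtain a homology sphere, we apply the construction to this larger complex.

\subsection{Proof of Theorem \ref{main}(b)}
\begin{lemma}\label{block}
The complex $Y$, with an annulus attached along $\gamma$, embeds PL in $D^2\times S^2$ so that it meets the boundary exactly in the free end of the annulus, and this end is $\partial D^2\times\mathrm{pt}$.
\end{lemma}
\begin{proof}
The complex $Y$ lies in the join $S*\gamma=S^4$. Split the join as $(S\times D^2)\cup(D^3\times\gamma)$, where $D^3$ is the cone on $S$. Then $Y$ meets the second piece inside $\mathrm{Cone}(K_4)\times\gamma$. Choose a ball $D'$ in the interior of $D^3$ that misses $\mathrm{Cone}(K_4)$, and a radial arc $J$ from the cone point to its first point in $D'$. The annulus is $J\times\gamma$. Deleting the interior of $D'\times\gamma$ from $S^4$ leaves $S\times D^2$ with a collar added, as required.
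\end{proof}

Let $D_j\subset L$ be the disks at which the sums are formed. Choose a PL map $f\colon L\to L$ that preserves each triangle, is the identity near the $1$-skeleton, and is constant on each $D_j$. For small $\delta$, the map $t\mapsto(t,\delta f(t))$ embeds $L$ in $M_L$. The set
\[\{(t,s): t\in D_j,\ \textstyle\sum|s_v|=\delta\}\subset M_L\]
is a copy of $D_j\times S^2$, and the embedded $L$ meets it in $D_j\times\mathrm{pt}$. Replacing each of these disks by the complex of Lemma \ref{block} embeds $X$ in $M_L$. \qed

\subsection{Proof of Theorem \ref{main}(c)}
As in \cite{AN} and \cite{AOS2}, we play odd torsion against the fact that twice the van Kampen obstruction is always zero (compose a map with a reflection). The hypothesis says that $H^2(L;\Z)$ has finite odd order $q$. Let $\mathcal Y\subset X$ be the union of the copies of $Y$. Then $H^2(X,\mathcal Y;\Z)\cong H^2(L;\Z)$. So for each triangle $\sigma$ of $X$ outside $\mathcal Y$, the cochain $q\sigma^*$ is the coboundary of a $1$-cochain $\varphi_\sigma$ on $X$.

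Choose a generic PL map $X\to\R^4$ that embeds $\mathcal Y$. Whenever the images of two disjoint triangles $\sigma,\tau$ meet, one of them, say $\sigma$, is outside $\mathcal Y$. Make $\varphi_\sigma(e)$ finger moves of $\tau$ around each edge $e$ disjoint from $\tau$. This changes the intersection number of $\sigma$ and $\tau$ by $q$, and changes no other intersection number of disjoint triangles. So $q$ times the obstruction is zero. As $q$ is odd, the obstruction is zero. \qed

\subsection{Proof of Corollary \ref{Xk}}
The number $b_2(P_k\#\Sigma_g;\F_p)$ is $1$ if $p$ divides $k$ and $0$ otherwise. So the statements about $X_k\#\Sigma_g$ follow from Theorem \ref{main}(a) and (c). Likewise, a union of $m$ copies of $X_k$ has zero van Kampen obstruction, and a closed oriented $M$ containing it has $b_2(M;\F_p)\geq2m$ for $p$ dividing $k$. For a general compact $M$, first double it if it has boundary, and then pass to the orientation cover if it is not orientable. The embedding lifts because $H_1(X_k;\Z)=\Z/k$ has odd order. \qed

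\begin{remark}
Two summands in each region are needed in Theorem \ref{main}(a). Indeed, $\Delta_6^2$ lies in the $9$-vertex triangulation of $\mathbb{CP}^2$ (\cite{KB}), and $P_k$ embeds PL in a $4$-ball. Joining them by a tube embeds $P_k\#\Delta_6^2$ in $\mathbb{CP}^2$.
\end{remark}

\section{Octahedralizations of flag $2$-complexes}\label{octa}
\subsection{Context}
The \emph{octahedralization} $OL$ has two vertices $v^+,v^-$ for each vertex $v$ of $L$. Its simplices are obtained from those of $L$ by choosing a sign for each vertex. For a flag $2$-complex $L$, the van Kampen obstruction of $OL$ vanishes exactly when $H_2(L;\F_2)=0$ (\cite{ADOS}, \cite{AOS2}). The alternating sums below are modelled on the mod $2$ cycle used in \cite{ADOS}.

The second half of Theorem \ref{OL} follows from Section \ref{manifold}, since the subset $\{(t,s):s_v=\pm\delta t_v\text{ for all }v\}$ of $M_L$ is a copy of $OL$.

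\subsection{Proof of the first half of Theorem \ref{OL}}
Suppose that $H^2(L;\Z)\ne0$ and that $OL$ is embedded in a homology $4$-sphere $M$. For some prime $p$ there is a nonzero mod $p$ $2$-cycle $z$ in $L$. Choose one with minimal support, and replace $L$ by this support. The only consequence of flagness that we need survives this replacement: \emph{no four vertices are pairwise adjacent.}

Now $H_2(L;\F_p)$ is one-dimensional. If $L$ has $f_1$ edges and $f_2$ triangles, then
\[f_2-1=\operatorname{rank}\partial_2\le f_1-\operatorname{rank}\partial_1\le f_1-2.\]
So on average an edge lies in fewer than three triangles. Every edge lies in at least two. Hence some edge $bc$ lies in exactly two triangles, $bcu$ and $bcv$. The vertices $u$ and $v$ are not adjacent.

\subsubsection*{A copy of $B$}
Write $z=b*z_b+z'$, where $z'$ does not involve $b$. Then $z_b$ is a mod $p$ cycle in the link of $b$, and $z_b=-\partial z'$. Scale $z$ so that $[c,v]$ has coefficient $1$ in $z_b$. This edge lies on a simple cycle $\zeta_b$ of the link of $b$, which must have the form $u,c,v,b_1,\dots,u$. Similarly, the link of $c$ contains a simple cycle $\zeta_c=u,b,v,c_1,\dots,u$. Note that $b_1$ is not adjacent to $c$, and $c_1$ is not adjacent to $b$.

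Lift the path $b_1,\dots,u$ to a path $\pi_b$ in $OL$ using only plus signs. Lift $c_1,\dots,u$ to a path $\pi_c$ using minus signs except at its end $u^+$. The two lifts meet only at $u^+$. Write $b^\pm$ for the pair $\{b^+,b^-\}$. The graph
\[\Gamma=(b^\pm*c^\pm)\cup(b^\pm*b_1^+)\cup(c^\pm*c_1^-)\]
is a square with two diagonals, so it is a subdivided $K_4$. The subcomplex
\[(u^+*b^\pm*c^\pm)\cup(b^\pm*\pi_b)\cup(c^\pm*\pi_c)\]
is PL homeomorphic to a cone on $\Gamma$ with apex $u^+$, and it meets $v^\pm*\Gamma$ exactly in $\Gamma$. Their union is therefore a copy of $B$, in which we take $b^+$ as the vertex $0$. The link of $b^+$ in it is a subdivided $K_{3,3}$ with parts $(c^+,c^-,b_1^+)$ and $(v^+,v^-,u^+)$. By Corollary \ref{unit}, its Simon invariant is $\Sim=\pm1$. We will show that $p$ divides $\Sim$.

\subsubsection*{Two cocycles}
Let $L-b$ be the subcomplex of simplices not containing $b$. For signs $\epsilon,\eta$ and a chain $\sigma$ of $L-b$, let $\sigma^{\epsilon,\eta}$ be the lift that uses $c^\epsilon$, $v^\eta$, and plus signs elsewhere. Put
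\[\Theta_b(\sigma)=\sum_{\epsilon,\eta}\epsilon\eta\ \sigma^{\epsilon,\eta}\otimes\big((b^+-b^-)*\zeta_b^{-\epsilon,-\eta}\big).\]
For a simplex $\sigma$, collect the terms with the same first factor. The second factor is then a $2$-cycle. Up to sign, it is the join of $b^+-b^-$ with
\[\begin{array}{ll}
(c^+-c^-)*(v^+-v^-)&\text{if }c,v\notin\sigma,\\
(c^+-c^-)*(v^{-\eta}-u^+)&\text{if }v\in\sigma,\ c\notin\sigma,\\
(c^{-\epsilon}-b_1^+)*(v^+-v^-)&\text{if }c\in\sigma,\ v\notin\sigma,\\
\zeta_b^{-\epsilon,-\eta}&\text{if }c,v\in\sigma.
\end{array}\]
In each case the two factors are disjoint. For the last three cases this uses that $u$ is not adjacent to $v$, that $b_1$ is not adjacent to $c$, and that no vertex is adjacent to all of $b,c,v$.

Join a base point of $M$ to the vertices of $OL$ by whiskers. For an edge $e$ of $L-b$, close up the first factors of $\Theta_b(e)$ with the whiskers, and let $\Phi_b(e)$ be the sum of their linking numbers with the second factors. The disjointness for triangles shows that $\Phi_b$ is a $1$-cocycle on $L-b$.

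Exchanging $b$ and $c$, and lifting $\zeta_c$ along $\pi_c$, we get $\Theta_c$ and a $1$-cocycle $\Phi_c$ on $L-c$. If an edge $e$ contains neither $b$ nor $c$, then
\[\Theta_b(e)=-\sum_\eta\eta\ e^{+,\eta}\otimes\big((b^+-b^-)*(c^+-c^-)*(v^{-\eta}-u^+)\big)=-\Theta_c(e).\]
So $\Phi_b=-\Phi_c$ on such edges.

\subsubsection*{The contradiction}
We have $\zeta_b^{\epsilon,\eta}=(c^\epsilon-b_1^+)*(v^\eta-u^+)$, where $[b_1^+,u^+]$ stands for the path $\pi_b$. Expanding, in the notation of Section \ref{simon},
\[\Theta_b(\zeta_b)=\sum_{i,a}[i,a]\otimes\big((b^+-b^-)*Q_{ia}\big).\]
Sliding the edges $[i,a]$ towards $b^+$, as in that section, shows that $\Phi_b(\zeta_b)=\Sim$.

On the other hand, $z_b$ bounds mod $p$ in $L-b$, so $\Phi_b(z_b)\equiv0$ mod $p$. The vertex $c$ has degree two in the link of $b$, so the mod $p$ cycle $z_b-\zeta_b$ avoids $c$. It bounds its cone from $b$, which lies in $L-c$. Thus
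\[\Phi_b(z_b-\zeta_b)\equiv-\Phi_c(z_b-\zeta_b)\equiv0\pmod p.\]
Hence $p$ divides $\Sim=\pm1$, which is absurd. \qed

\begin{thebibliography}{99}
\bibitem{AK} G. Arone and V. Krushkal, \emph{Embedding obstructions in $\R^d$ from the Goodwillie--Weiss calculus and Whitney disks}, arXiv:2101.10995.
\bibitem{ADOS} G. Avramidi, M. W. Davis, B. Okun and K. Schreve, \emph{The action dimension of right-angled Artin groups}, Bull. London Math. Soc. 48 (2016), 115--126.
\bibitem{AN} G. Avramidi and T. T. \NP, \emph{Fungible obstructions to embedding $2$-complexes}, arXiv:2105.10984.
\bibitem{AOS} G. Avramidi, B. Okun and K. Schreve, \emph{Mod $p$ and torsion homology growth in nonpositive curvature}, Invent. Math. 226 (2021), 711--723.
\bibitem{AOS2} G. Avramidi, B. Okun and K. Schreve, \emph{Homology growth, hyperbolization, and fibering}, arXiv:2301.06112.
\bibitem{Casson} A. J. Casson, \emph{Link cobordism and Milnor's invariant}, Bull. London Math. Soc. 7 (1975), 39--40.
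\bibitem{Dold} A. Dold, \emph{Lectures on algebraic topology}, Springer, 1972.
\bibitem{Dwyer} W. G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975), 177--190.
\bibitem{Fox} R. H. Fox, \emph{Free differential calculus. I}, Ann. of Math. 57 (1953), 547--560.
\bibitem{Freedman} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.
\bibitem{FKT} M. H. Freedman, V. S. Krushkal and P. Teichner, \emph{Van Kampen's embedding obstruction is incomplete for $2$-complexes in $\R^4$}, Math. Res. Lett. 1 (1994), 167--176.
\bibitem{KS} R. Karasev and A. Skopenkov, \emph{Some `converses' to intrinsic linking theorems}, arXiv:2008.02523.
\bibitem{Krushkal} V. S. Krushkal, \emph{Embedding obstructions and $4$-dimensional thickenings of $2$-complexes}, Proc. Amer. Math. Soc. 128 (2000), 3683--3691.
\bibitem{KB} W. K\"uhnel and T. F. Banchoff, \emph{The $9$-vertex complex projective plane}, Math. Intelligencer 5 (1983), no. 3, 11--22.
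\bibitem{Lazard} M. Lazard, \emph{Lois de groupes et analyseurs}, Ann. Sci. \'Ecole Norm. Sup. 72 (1955), 299--400.
\bibitem{Nikkuni} R. Nikkuni, \emph{A refinement of the Conway--Gordon theorems}, arXiv:0907.0152.
\bibitem{PT} P. Pat\'ak and M. Tancer, \emph{Embeddings of $k$-complexes into $2k$-manifolds}, arXiv:1904.02404.
\bibitem{Romanovskii} N. S. Romanovskii, \emph{Free subgroups of finitely presented groups}, Algebra i Logika 16 (1977), 88--97.
\bibitem{Stallings} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.
\bibitem{Taniyama} K. Taniyama, \emph{Cobordism, homotopy and homology of graphs in $\R^3$}, Topology 33 (1994), 509--523.
\bibitem{vK} E. R. van Kampen, \emph{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg 9 (1933), 72--78 and 152--153.
\end{thebibliography}

\end{document}
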